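# The Ringel self-dual Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $n\ge3$, every $r$, every $q$ and every characteristic, when the $q$-Schur algebra $S_q(n,r)$ is Morita equivalent to its Ringel dual. With the theorem of Erdmann and Henke for $n=2$, this completes the classification of Ringel self-dual classical Schur algebras. We also classify the Ringel self-dual regular blocks for $n\ge 3$.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p\ge0$ and let $q\in K^\times$. Let $e\ge2$ be minimal with $1+q+\dots+q^{e-1}=0$. (If there is no such $e$, then $S_q(n,r)$ is semisimple.) For $q=1$ we have $e=p$, and $S_q(n,r)$ is the classical Schur algebra $S(n,r)$. A quasi-hereditary algebra is *Ringel self-dual* if it is Morita equivalent to its Ringel dual, the endomorphism algebra of a full tilting module [Rin].

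The following was known.

* Donkin [D1, D3] proved that $S_q(n,r)$ is Ringel self-dual when $r\le n$.
* Erdmann and Henke [EH] classified the Ringel self-dual algebras $S(2,r)$.
* Erdmann and Law [EL] proved, for $p>0$, that blocks of $S_q(2,r)$ with $2p^k$ simple modules are Ringel self-dual.

Self-duality is elementary for $r<2e$. To my knowledge, no classification was known for any $n\ge3$. For the general problem of recognising Ringel self-duality, see [BCKK].

**Theorem A.** *Let $n\ge3$. Then $S_q(n,r)$ is Ringel self-dual if and only if one of the following holds:*

1. *$r\le n$;*
2. *$r<2e$;*
3. *$n=p=3$ and $2e\le r\le 3e-3$.*

**Corollary.** *Let $p>0$ and $n\ge3$. Then $S(n,r)$ is Ringel self-dual if and only if $r\le n$, or $r<2p$, or $(n,r,p)=(3,6,3)$.*

A block is *regular* if, for its partitions $\lambda$, the $n$ integers $\lambda_k-k$ are distinct modulo $e$. For $n=2$ these are the primitive blocks of [EL].

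**Theorem B.** *For $n\ge3$, a regular block of $S_q(n,r)$ of $e$-weight $w$ is Ringel self-dual if and only if $w\le1$ or $(n,w,p)=(3,2,3)$.*

The necessity statements and the self-dual family (3) are new. We do not treat $n=2$ with $q\ne1$.

A self-duality identifies the top of one block with the bottom of another. In weight at least three we exclude this using the Jantzen sum formula, without needing full decomposition matrices (§§3–6). In weight two, decomposition numbers do not suffice. There we use the congruences that Schur elements impose on endomorphism rings of projective-injective modules (§7), and this is where the prime 3 appears.

## 2. Preliminaries

### 2.1. Standard facts

Write $d_{\lambda\mu}=[\Delta(\lambda):L(\mu)]=(P(\mu):\Delta(\lambda))$ and $t_{\lambda\mu}=(T(\lambda):\Delta(\mu))$. We use Steinberg's tensor product theorem, the simple-preserving duality, and the following facts [D3, Chapters 3–4].

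* The numbers $d_{\lambda\mu}$ and $t_{\lambda\mu}$ are independent of $n$, and $t_{\lambda\mu}=d_{\mu'\lambda'}$.
* The number $d_{\lambda\mu}$ is unchanged by deleting common first or last rows of $\lambda,\mu$, or by complementing both in a rectangle.
* If $\mu$ is $e$-restricted, then $P(\mu)$ is injective and tilting. Its endomorphism ring is an idempotent corner of the Hecke algebra.

### 2.2. The abacus

Place the $n$ beads $\lambda_k+n-k$ on an abacus with $e$ runners. The number $n_k$ of beads on runner $k$ is its *size*, and $g_k=n_k+k/e$ is its *charge* ($0\le k<e$). Except in §5 we ignore empty runners, and we renumber the other $m$ runners freely. A runner is *short* if its size is 1, and *long* otherwise.

The partitions with a given core and weight $w$ form a union of blocks. They form a single block if $m\ge2$ [D2, Cox, MS]. Via $e$-quotients they are the multipartitions $(\lambda^1|\cdots|\lambda^m)$ of $w$ in which component $k$ has at most $n_k$ rows.

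Give the box in row $x$ and column $y$ of component $k$ the *position* $g_k+y-x$. All positions are at least 1, and positions in different components are incongruent modulo 1. Let $N_\lambda(c)$ count the boxes of position at least $c$, and define the usual product order by
$$\mu\le\lambda\iff N_\mu\le N_\lambda .$$
A *transfer* removes a rim hook from one component and adds a rim hook of the same length to a different component.

### 2.3. The sum formula

If $q=1$, let $\mathcal O$ be the ring of Witt vectors of $K$ and put $\hat q=1$, $\pi=p$. Otherwise let $\mathcal O=K[[\pi]]$ and $\hat q=q+\pi$. Let $v(h)$ be the valuation of $[he]_{\hat q}$. Then $v(h)\ge1$, with equality exactly when $p\nmid h$.

Let $\epsilon_\lambda$ be the sign of the permutation that sorts the beads of $\lambda$, listed runner by runner. The Jantzen sum formula [JM] says that the Jantzen sum of $\Delta(\lambda)$ is $\sum_{\mu<\lambda}J_{\lambda\mu}[\Delta(\mu)]$, where
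$$J_{\lambda\mu}=-\epsilon_\lambda\epsilon_\mu\sum(-1)^{l+l'}v(h).\tag{2.1}$$
The sum is over the ways of removing rim hooks of equal length $h$, with leg lengths $l,l'$, from the multipartitions $\lambda,\mu$ so as to obtain the same result.

The formula is invariant under $(\lambda,\mu)\mapsto(\mu',\lambda')$. Hence, for $\lambda\ne\mu$,
$$d_{\lambda\mu}\le\sum_\xi J_{\lambda\xi}d_{\xi\mu},\qquad t_{\lambda\mu}\le\sum_\xi t_{\lambda\xi}J_{\xi\mu},\tag{2.2}$$
and each left side vanishes only if the corresponding right side does.

By unitriangularity, the relations $d_{\lambda\mu}\ne0$, $t_{\lambda\mu}\neq0$ and $J_{\lambda\mu}\ne0$ therefore generate the same partial order $\mu\preceq\lambda$. It implies both $\le$ and dominance. **Chains, covers, ideals and coideals always refer to $\preceq$.** Elements differing by a transfer are comparable.

If $\lambda$ covers $\mu$, then $J_{\lambda\mu}>0$. This determines all the signs we need. For example, $\epsilon$ changes along a covering transfer with $l+l'$ even. It does not change along a cover that moves one box within a component, since the sum in (2.1) is then $v(1)-v(h)$ for some $h$.

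Number a chain ideal $0,1,2,\dots$ from the bottom, and a chain coideal from the top. For a chain ideal, (2.2) gives
$$J_{20}>0\ \Rightarrow\ t_{20}\ne0;\qquad J_{20}>0\text{ and }J_{30}>-J_{20}\ \Rightarrow\ t_{20}t_{30}\ne0.\tag{2.3}$$
The analogous statement holds for $d$ on chain coideals.

In weight two, write $[i]$ for $(2)$ in component $i$, $[ii]$ for $(1,1)$ in component $i$, and $[ij]$ for one box in each of components $i\neq j$. Their positions are $(g_i,g_i+1)$, $(g_i-1,g_i)$ and $(g_i,g_j)$. Every relation $\mu<\lambda$, except possibly $[ii]<[i]$, is a composite of at most two upward transfers. Apart from those pairs, $\preceq$ and $\le$ therefore agree in weight two.

### 2.4. Dual blocks

Call blocks $B^*$ and $B$ *dual* if there is an exact contravariant equivalence $\mathbb D$ between their categories of $\Delta$-filtered modules, with $\mathbb D\Delta(\lambda)=\Delta(\sigma\lambda)$ for a bijection $\sigma:B^*\to B$. This relation is symmetric. The functor $\mathbb D$ exchanges projective and tilting modules. Thus
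$$d_{\lambda\mu}=t_{\sigma\mu,\sigma\lambda},$$
and $\sigma$ reverses $\preceq$.

An algebra with a simple-preserving duality has at most one quasi-hereditary structure [Cou, Theorem 2.1.1]. So any Morita equivalence between $S_q(n,r)$ and its Ringel dual preserves standard modules. Composing with Ringel's functor and the duality gives a **permutation $B\mapsto B^*$ of the blocks, with $B^*$ dual to $B$**. Likewise, a Ringel self-dual block is dual to itself.

## 3. The top of a block

Consider a block with $n\ge3$, $m\ge2$ and $w\ge2$. In this section, number the components so that $g_1>g_2>\cdots$. The block has

* *type I* if $m\geq 3$ and $g_3>g_1-1$;
* *type II* if it is not of type I and $g_2>g_1-1$ (then $n_1\ge2$);
* *type III* otherwise.

Assume it has type I or II. The elements $(a|w-a)$ form a chain coideal $C$, beginning
$$\lambda_0=(w|\varnothing)\succ\lambda_1=(\varnothing|w)\succ\lambda_2=(w-1|1)\succ\lambda_3=(1|w-1),$$
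where $\lambda_3$ is omitted if $w=2$.

Let $\rho_k$ be the row $(w)$ in component $k$. Let $\omega_k$ consist of the row $(w-1)$ in component 1 and one further box in component $k$; for $k=1$ this box is in the second row. Let $\mathcal L$ be the set of all $\rho_k$ and $\omega_k$, so $|\mathcal L|\le 2m$.

The $\rho_k$ form a chain, as do the $\omega_k$. For $k\ge2$, a transfer gives $\omega_k\prec\rho_k$ if $g_k>g_1-1$, and $\rho_k\prec\omega_k$ otherwise. The set $C'=\{\rho_k:g_k>g_1-1\}$ is a chain coideal.

Put $\theta=\rho_3$ in type I and $\theta=\omega_1$ in type II. The elements above $\theta$ are $\lambda_0,\lambda_1$ in type I, and $\lambda_0,\lambda_1,\lambda_2$ in type II. In type I, the elements above $\omega_3$ are $\lambda_0,\lambda_1,\lambda_2,\theta$.

**Lemma 3.1.** *(a) If $w\ge3$, every element outside $\mathcal L$ is $\preceq\lambda_3$.*

*(b) In type I, every element outside $C\cup C'$ is $\preceq\omega_3$.*

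*Proof.* We use two upward transfers.

* **(U1)** If at least two components are nonempty, transfer a box from another component to the highest addable box.
* **(U2)** If just one component is nonempty and it has at least two rows, take its foot if it is a hook, and its whole rim otherwise. Transfer this, as a row, to a component of charge greater than $g_1-1$.

(a) Let $\mu$ be maximal outside $\mathcal L$. Suppose it lies in one component $k$. If $k\ne2$, then (U2) with target 2 stays outside $\mathcal L$, a contradiction. If $k=2$, transfer the rim to component 1 as a hook with the same number of rows. This stays outside $\mathcal L$ unless $\mu=(\varnothing|w-1,1)$, which is below $\lambda_3$.

Otherwise (U1) applies and lands in $\mathcal L$. There are two possibilities.

* The element $\mu$ is a row $(w-1)$ outside component 1, together with one box. Transferring the box to component 1 and the row to component 2 gives $\mu\preceq\lambda_3$. (If they occupy components 2 and $k$, transfer the box first.)
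* The first row of component 1 has length $w-2$. The other two boxes can then be raised by transfers into the first row of component 2. If they form a column of component 2, first transfer the foot to the second row of component 1. Thus $\mu\preceq(w-2|2)\preceq\lambda_3$.

(b) Let $\mu$ be maximal outside $C\cup C'$. It is not a single row, since then $\mu=\rho_k\prec\omega_k$. By (U2), with target 3 (or target 1 if $\mu$ lies in component 3), it has at least two nonempty components. So every instance of (U1) lands in $C\cup C'$.

If one lands in $C$, then $\mu$ consists of rows in components 1 and 2 and one further box. By maximality this box lies in component 3, and by (U1) one of the two rows is empty. In all cases, therefore, $\mu$ is a row $(w-1)$ in a component $k$ and a box in a component $l\ne k$, with $\max(k,l)\ge3$. Interchange these components if $l<k$. Then transfer the row to component 1 and the box to component 3. ∎

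Say that a four-element chain coideal has *rank-two type* if its decomposition numbers are at most 1 and
$$d_{02}d_{03}=0,\qquad d_{03}=d_{13}.$$

**Lemma 3.2.** *(a) On $C$, $d_{02}\ne0$ exactly when $p\mid w$. If $w\ge3$, the chain $\lambda_0,\dots,\lambda_3$ has rank-two type. This also holds for regular blocks with $n=2$.*

*(b) $d_{\lambda_0\theta}=0$.*

*Proof.* (a) Partitions in $C$ differ only in their first two rows. The relevant Kostka numbers, and hence the decomposition numbers, are at most 1. By (2.1),
$$J_{01}=v(w),\qquad J_{12}=J_{03}=v(w-1),\qquad J_{02}=J_{13}=-1.$$
So (2.2) gives $d_{02}\ne0\iff p\mid w$, and $d_{13}\ne0\iff d_{03}\ne0\iff p\mid w-1$.

(b) The two partitions agree below the third row, so we may take $n=3$. Let the core have beads $\beta_1>\beta_2>\beta_3$. Then $\beta_1\le\beta_3+e$, and the bead sets are
$$\lambda_0=\{\beta_1+we,\beta_2,\beta_3\},\qquad\theta=\{\beta_3+we,\beta_1,\beta_2\}.$$
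Tensoring with the dual natural module and projecting onto a residue class is an exact functor. On Weyl characters it moves one bead down by one from a prescribed runner, in all possible ways. Compose such functors to obtain $\Phi$, moving a bead from the runner of $\beta_2$ to that of $\beta_3$. The intervening runners are empty.

We have $\Phi\Delta(\lambda_0)=0$. Put $\zeta=\{\beta_3+we,\beta_1,\beta_3\}$. The character of $\Phi\Delta(\theta)$ contains $[\Delta(\zeta)]$ once, and every $\mu$ for which $\Phi\Delta(\mu)$ contains it dominates $\theta$. Hence $\Phi L(\theta)\ne0$, so $L(\theta)$ is not a factor of $\Delta(\lambda_0)$. ∎

Now let $B$ be dual to this block. Put $\nu_k=\sigma\lambda_k$ and $\nu^*=\sigma\theta$. Let $\ell(\mu)$ be the number of elements strictly below $\mu\in B$. The two lemmas, and the description of the order in weight two, give the following.

* **(D1)** $\nu_0$ is the least element of $B$, and $\nu_1$ is the least element of $B\setminus\{\nu_0\}$.
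* **(D2)** The elements with $\ell=2$ are $\nu_2$ and, in type I only, $\nu^*$. If $w\ge3$, the elements with $\ell\le3$ are $\nu_0,\dots,\nu_3,\nu^*$ and, in type I, possibly $\sigma\rho_4\succ\nu^*$. No three of them are pairwise incomparable.
* **(D3)** If $\ell(\xi)=2$ and $t_{\xi\nu_0}\ne0$, then $\xi=\nu_2$. No four-element chain ideal has $t_{20}t_{30}\ne0$.
* **(D4)** Let $w\ge3$. An ideal with more than $2m$ elements contains $\nu_3$. If two elements have $\ell=3$, an ideal containing neither has at most five elements.
* **(D5)** In type I, the element $z=\sigma\omega_3$ has $\ell(z)=4$ and is the least upper bound of $\nu_2,\nu^*$. Every chain ideal lies in $\sigma C$ or $\sigma C'$.

For the second part of (D4), note that if $\rho_4\in C'$, the only elements of $\mathcal L$ not $\preceq\rho_4$ are $\rho_1,\rho_2,\rho_3,\omega_2,\omega_3$.

## 4. The bottom of a block

**Proposition 4.1.** *Let $B$ be a block with $n\ge3$, $m\ge2$ and $w\ge3$. Suppose that*

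1. *any two charges differ by less than 2;*
2. *some runner has size less than $w$;*
3. *if exactly two runners are short, the third smallest charge exceeds the second smallest by less than 1.*

*Then $B$ is not dual to a block of type I or II with weight at least three and at most $m$ nonempty runners.*

*Proof.* Suppose it is, and put $\nu=\nu_0$. For every $\mu\in B$ we have $\delta_\mu:=N_\mu-N_\nu\ge0$. Consequently, among the boxes in which $\mu$ differs from $\nu$,
$$\text{the lowest is removed and the highest is added.}\tag{4.1}$$
For an interval $I$, the elements differing from $\nu$ only at positions in $I$ form an ideal $B_I$.

Write $(x\to y)$ for $\nu$ with a box moved from position $x$ to position $y$. Its $\delta$ is the indicator function of $(x,y]$. We also use the following count: if at least two runners are long, then for every $h\ge2$ the number of multipartitions of $h$ is at least
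$$\tbinom{m+1}2+2>2m.\tag{4.2}$$

**Step 1: each component of $\nu$ is a rectangle $(c_k^{n_k})$, possibly empty.**

The $n_k$ rows of a component differ in length by at most one, since otherwise a box could be lowered. Suppose component $j$ is $((c+1)^u,c^{h-u})$ with $0<u<h=n_j$. It has an addable box at some position $x$ and a removable box at $x+1$.

Transferring the latter gives an element other than $\nu$ in $B_{[x+1,\infty)}$. By (D1), $B_{(-\infty,x]}=\{\nu\}$, so no box can be moved to $x$. Thus all other components are empty, and either $c=0$ or $u=h-1$.

If $c=0$, all positions in $\nu$ are at least 2. By hypothesis 2, some element has a box of position less than 2. This contradicts (4.1).

So $c\ge1$ and $u=h-1$. Transfer the last column to any other component $k$, as a hook with as many rows as possible. Then (4.1) forces $n_k\ge h$ and $g_k>g_j+c$. Hence $c=1$ by hypothesis 1. Let $i\ne j$ have least charge. In components $j,i$ we have
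$$\nu=(2^{h-1},1|\varnothing)\prec(1^h|1^{h-1})\prec\xi=(1^{h-2}|1^{h+1}).$$

An element $\le\xi$ is obtained from $\nu$ by raising some distinct positions by $g_i-g_j-1$. Unless it is $\nu$, it is therefore obtained by transferring, as a column, a rim hook containing the box $(1,2)$. So the displayed chain is an ideal. Its signs alternate and $J_{20}=v(h+1)$, whence $\xi=\nu_2$ by (2.3) and (D3).

If $h\ge3$, the elements containing the first column of component $j$ form an ideal that omits $\xi$. It has more than $2m$ elements by (4.2), contradicting (D4). If $h=2$, adjoining $(1|1,1)$ gives a four-element chain ideal with $J_{30}=0$, contradicting (2.3) and (D3).

**Step 2: notation.**

Component $k$ has one addable box, at $A_k=g_k+c_k$. The number $R_k=A_k-n_k$ is the position of its removable box if $c_k>0$, and is less than 1 otherwise. Let $A=A_i$ be the least $A_k$ and $R=R_j$ the greatest $R_k$. Put
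$$X=B_{[R,\infty)},\qquad Y=B_{(-\infty,A]},\qquad Z=X\cap Y.$$
In $X$, only boxes of the last column of component $j$ are removed. In $Y$, only boxes of the next column of component $i$ are added. So $X$ is in bijection with the multipartitions of $n_j$. By (4.2) and (D4),
$$\text{if runner $j$ and another runner are long, then }\nu_2,\nu_3\in X.\tag{4.3}$$

If $i\ne j$, put $h=\min(n_i,n_j)$. Then $Z=\{\mu_0,\dots,\mu_h\}$, where $\mu_l$ transfers a column of $l$ boxes from $j$ to $i$. Any two of these differ by a transfer, so $Z$ is a chain. From $R_i<R$, $A<A_j$ and (4.1) we obtain
$$R+h-1<A<R+h.$$
It follows that $\nu_1=\mu_h$, and that $\delta_{\mu_l}$ exceeds 1 somewhere if $1<l<h$.

**Case 1: $i=j$.** Every other runner has size greater than $n_j$. Some other component is nonempty: otherwise hypothesis 1 gives $c_j=1$, contradicting hypothesis 2. Let $R'$ be the highest removable position outside component $j$, and put $y=(R'\to A)\notin X$.

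If $n_j=1$, then $Z=\{\nu\}$ although $X,Y\neq\{\nu\}$. This contradicts (D1).

Let $n_j\ge2$. An element $\le y$ that adds two or more boxes must remove a box at a position $\ge A-1$, because its $\delta$ is at most 1. That box lies in the column containing $R'$, so more than $n_j$ boxes are removed. But at most $n_j$ are added.

Hence $\nu\prec(R\to A)\prec y$ is an ideal. Its first two signs agree, so $J_{20}>0$ and $y=\nu_2$. This contradicts (4.3).

**Case 2: $n_j>n_i=h$.** For $h\le l\le n_j$, let $\xi_l$ transfer the bottom $l$ boxes of the last column of $j$ to the hook $(l-h+1,1^{h-1})$ adjoining component $i$. Thus $\xi_h=\nu_1$. We claim that
$$A_k>A+l-h\qquad(k\ne i,j).\tag{4.4}$$

Take the first $l$ for which this fails. Transferring the box $R+l-1$ of $\xi_{l-1}$ to $A_k$ shows, by (4.1), that $A_k>R+l-1$. Since $R_k<R$, we get $n_k\ge l$. Now transfer a column of $l$ boxes from $j$ to $k$ in $\nu$. The resulting $\delta$ vanishes at $A-h+1$, whereas $\delta_{\nu_1}$ does not. This contradicts (D1) and proves (4.4).

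Every element other than $\nu$ is $\ge\xi_h$. So if it lies below an element that agrees with $\xi_h$ at positions less than $R+h$, it also agrees with $\xi_h$ there. With (4.4), this shows that
$$\nu\prec\xi_h\prec\xi_{h+1}$$
is an ideal. Its signs alternate and $J_{20}=v(h+1)$. In the same way it extends to a four-element chain ideal in each of the following situations.

| Situation | Fourth element | $J_{30}$ |
|---|---|---|
| (a) $n_j\ge h+2$ | $\xi_{h+2}$ | $v(h+2)$ |
| (b) $n_j=h+1$, $m\ge3$ | $\xi_h$ with $R+h$ moved to the least $A_k$, $k\ne i,j$ | $0$ |
| (c) $n_j=2$, $h=1$, $m=2$ | $(R\to A_j)$ | $1-v(2)$ |

Each contradicts (2.3) and (D3). In the remaining situation, $m=2$ and $h\ge2$. Both $\xi_{h+1}$ and the third element of $Z$ then have $\ell=2$. This forces type I, which requires three runners.

**Case 3: $n_i>n_j=h$.** Reflect Case 2, reversing positions and interchanging additions with removals. The reflected $\xi_l$ exists provided $c_j\ge l-h+1$. The proof of (4.4) uses only $\xi_{l-1}$, and now gives $R_k<R-(l-h)$ for every nonempty component $k\ne i,j$.

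If $\xi_l$ is the first that fails to exist, with $l\le n_i$, then $R-(l-h)<1$. All components other than $j$ are then empty, including $i$, and $w=h(l-h)$. For $l=h+1$ this contradicts hypothesis 2. So $\xi_{h+1}$ exists, and as before it equals $\nu_2$. It is not in $X$, so (4.3) forces $h=1$.

If $n_i\ge3$, then $\xi_3$ exists because $w\ne2$, and the reflection of (a) applies. If $n_i=2$ and a component other than $i,j$ is nonempty, the reflection of (b) applies. Otherwise component $i$ is nonempty, since if not we would have $w\le R<A=g_i<3$. Then $Y$ is the reflection of the chain in (c). In each case we contradict (D3).

**Case 4: $n_i=n_j=h\ge2$.** Some component other than $j$ is nonempty: otherwise $A_j<A+1$ gives $w=h$, and $h$ is the least size. Let $R'$ be a removable position outside $j$.

Choose $y\preceq(R'\to A)$ minimal outside $X$, and $x\preceq(R\to A_j)$ minimal outside $Y$. Anything strictly below $x$ or $y$ lies in $Z$ and has $\delta\le1$, so is one of $\nu,\mu_h,\mu_1$. Thus $\ell(x),\ell(y)\le3$. If $h\ge3$, then $x$, $y$ and the fourth element of $Z$ contradict (D2). Hence $h=2$.

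Suppose the second least addable position $A_k$ is less than $A_j$. The ideal $B_{[R,A_k]}$ has six elements, obtained by distributing two boxes among three columns. Their values of $\ell$ are $0,1,2,2,4,5$. By (D2), $\ell(y)=3$, and $y\ne\nu_3$ by (4.3). This contradicts (D4).

Otherwise $B_{[R,A_j]}$ is a chain. Omitting the fixed rectangles, it is
$$(1,1|\varnothing)\prec(\varnothing|1,1)\prec(1|1)\prec(2|\varnothing).$$
Here $J_{10}=J_{31}=v(2)$, $J_{20}=-1$ and $J_{30}=1-v(2)$. If its tilting multiplicities are at most 1, then (2.2) gives $t_{31}=1$ and $t_{30}=0$. By Lemma 3.2(a), it is therefore not $\nu_0,\dots,\nu_3$.

So $X$ contains two elements with $\ell=3$. By (D2) it contains every element with $\ell\le3$, contradicting $y\notin X$.

**Case 5: $i\neq j$ and both runners are short.** Number the $s\ge2$ short runners so that $A_1<\dots<A_s$. Then $A=A_1$ and $R=R_s=A_s-1<A_1$.

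Apply (4.1) to the exchange of a vertical domino in a long component $k$ with boxes in two short components. This gives:

* $R_k<R_2$ if component $k$ is nonempty;
* $A_k>A_{s-1}$ if components $s-1$ and $s$ are nonempty.

If a long component is nonempty, it follows that components $2,\dots,s$ are nonempty. Otherwise, since $w\ge3$, the last $\min(3,s)$ short components are nonempty. Both $X$ and $Y$ are chains, consisting of $\nu$ and the elements $(R\to A_k)$, respectively $(R_k\to A)$.

*Suppose $s\ge4$.* Both chains have a fourth element. The ideal $B_{[R_{s-1},A_2]}$ has six elements and contains neither of these. This contradicts (D4).

*Suppose $s=3$.* The elements $(R_3\to A_2)$ and $(R_2\to A_1)$ have $\ell=2$, so (D5) applies. There is a nonempty component $k\ne2,3$. By transfers of boxes and dominoes, both elements lie below $(R_2\to A_3)$ and below $(R_k\to A_2)$. Hence $z\in B_{[R_2,A_2]}$. But that ideal has only four elements, while $\ell(z)=4$.

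*Suppose $s=2$.* Some long component is nonempty. Otherwise $w\ge3$ would make $A_1$ exceed both short charges by at least 1, contradicting hypothesis 3. Let $R'$ be the highest removable position and $A'$ the lowest addable position in long components.

The elements $(R\to A')$ and $(R'\to A)$ have $\ell=2$ and lie below $(R'\to A')$. Comparing the functions $\delta$ gives $z=(R'\to A')$. If $A_2<A'$, then $(R'\to A_2)$ is a fifth element below $z$. If $R_1>R'$, so is $(R_1\to A')$.

Therefore $R_1<R'$ and $A'<A_2$. Then $A'-R'<2$, so these positions lie in different components. Transferring a vertical domino between them gives an element whose $\delta$ vanishes at $A$. It is not $\ge\nu_1=(R\to A)$, contradicting (D1). ∎

## 5. Choosing a block

Assume $3\le n<r$, and write
$$r=we+\tau,\qquad n=ae+b,\qquad 0\le\tau,b<e.$$
Blocks of weight $w$ have cores of size $\tau<e$. They satisfy hypothesis 1 of Proposition 4.1, since otherwise the core would have a hook longer than $e$. Type III means that the two largest beads of the core lie on one runner. So **the only block of weight $w$ that can have type III has core $(e-1)$**.

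**Proposition 5.1.** *If $w\ge3$ and $S_q(n,r)$ is Ringel self-dual, then $e=2$, $r$ is odd, and the block with core $(1)$ is dual to itself.*

*Proof.* Dual blocks have the same number of elements. For runner sizes $\mathbf n$, including zeros, the number of multipartitions of $w$ is the coefficient of $x^w$ in $\prod_kF_{n_k}$, where $F_u=\prod_{l=1}^u(1-x^l)^{-1}$. This number increases with $w$, strictly if $m\ge2$. For $u\ge u'\ge1$,
$$F_uF_{u'}-F_{u+1}F_{u'-1}=x^{u'}(1-x^{u+1-u'})F_{u+1}F_{u'},$$
which has positive coefficients in all degrees $\ge u'$. So making two sizes more equal never lowers the count, and raises it if $w\ge u'$.

Call $\mathbf n$ *balanced* if all sizes are $a$ or $a+1$. The balanced cores are exactly the partitions in a $b\times(e-b)$ rectangle. Since $r>n$, either $w>a$, or $w=a$ and $\tau>b$. We choose $B$ in four cases.

(i) *$b=0$ and $\tau\ge1$.* No balanced core occurs. The largest blocks are those of weight $w$ with sizes $(a+1,a^{e-2},a-1)$, and their cores include all hooks of size $\tau$. For $e=2$ this gives the stated conclusion. For $e\ge3$, take core $(1^\tau)$. If its dual has core $(e-1)$, take $(2,1^{e-3})$ instead.

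(ii) *$b\ge1$ and $w=a$.* Take core $(1^\tau)$. One runner has size $w-1$ and the others have size at least $w$, so exactly one $e$-multipartition of $w$ is missing. The block is larger than every block of smaller weight. The block with core $(e-1)$, if it occurs in weight $w$, has none missing.

(iii) *$w>a$, $b=1$ and $\tau=e-1$.* The only balanced core that occurs is $(e-1)$, so its block is strictly the largest. For $e=2$ we are done. For $e\ge3$, take core $(1^{e-1})$. Its sizes $((a+1)^2,a^{e-3},a-1)$ are dominated by all other unbalanced sizes. Its dual therefore has the same sizes and weight.

(iv) *All other cases.* Here $w>a$, a balanced core of size $\tau$ exists, and no such core is $(e-1)$. The corresponding blocks are exactly the largest ones. Take any of them.

In each case where we chose $B$, its dual has weight $w$, type I or II, and no more nonempty runners than $B$. Hypothesis 2 holds. Failure of hypothesis 3 would force the core to contain $(2^{m-2})$. This is impossible for $(1^\tau)$. In (iv) it would give $e=3$, $b=1$, $\tau=2$, which is case (iii). For $(2,1^{e-3})$, two short runners occur only when $n=e=4$; the charges are then $1,\frac74,\frac94$, and hypothesis 3 holds. Proposition 4.1 gives a contradiction. ∎

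## 6. Odd degrees when $e=2$

Let $e=2$. Moving a box of a partition from one row to the next is a transfer if the row lengths differ by a positive even number.

The character identity $h_N=\sum_j e_{N-2j}\,h_j(x_1^2,x_2^2,\dots)$ and Steinberg's theorem show that every composition factor of $\Delta(N)$ has highest weight of the form $(1^k)+2\eta$. Consider the coideals
$$\begin{array}{ll}(N),\ (N-1,1),\ (N-2,2),\ (N-2,1,1)&(N\ge4\text{ even}),\\ (N),\ (N-2,2),\ (N-2,1,1),\ (N-3,2,1)&(N\ge5\text{ odd}).\end{array}\tag{6.1}$$
Each is the upper set of its last member. In the listed order, each has $d_{03}=0$ by the above. Each also has $J_{13}>0$, so $d_{13}\ne0$. Neither is a chain of rank-two type.

**Proposition 6.1.** *If $3\le n<r$ and $r=2w+1\ge7$, the block $B$ with core $(1)$ is not dual to itself.*

*Proof.* Number the components so that $g_1=g_2+\frac32$. Let $C$ be the coideal of partitions with at most two rows. Repeated use of the Steinberg isomorphisms $\Delta(ec-1)\cong\Delta(e-1)\otimes\bar\Delta(c-1)^F$ reduces $C$ to regular blocks of rank two and singletons [EL, §3]. So $C$ is a disjoint union of chains, and its four-element chain coideals have rank-two type by Lemma 3.2(a).

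Put
$$\theta_1=(r-2,1,1)=(w-1|1),\qquad\theta_2=(r-3,2,1)=(\varnothing|w).$$
These have exactly two and three elements above them. Let $G$ be the upper set of $\theta_2$.

*Claim 1: every element outside $C\cup\{\theta_1\}$ is $\preceq\theta_2$.* For such an element $\mu\neq\theta_2$, we give an upward transfer that stays outside $C\cup\{\theta_1\}$.

* If component 2 has at most one box, transfer the rim of component 1 to the first row of component 2.
* If component 1 is empty and component 2 is a hook, transfer its foot. If component 1 is empty and component 2 is not a hook, transfer its rim as a hook with the same number of rows.
* Otherwise use (U1). It fails only for $(w-2|2)$ and $(w-2|1,1)$. Transfer these to $\theta_2$ and $(w-2,1|1)$ respectively.

*Claim 2: if $w\ge4$, no element has strict upper set $G$.* For such an element, the transfer above must land on $\theta_2$. So the element is $(\eta|l)$ with $\eta$ a hook. If $\eta$ has at least two rows, transfer its foot to the row $(l)$. If $\eta=(h)$, then $l\ge2$; transfer all of component 2 to the first two rows of component 1 if $l\ne h+1$, and one box to its first row if $l=h+1$. In the first of these alternatives, choose the result $(h,l)$ or $(l-1,h+1)$. In every case we obtain a higher element outside $G$.

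The structure of $C$ and Claim 1 also give:

* **(E1)** No two elements have the same one-element strict upper set.
* **(E2)** No four-element chain coideal has $d_{02}d_{03}\ne0$.
* **(E3)** If the upper set of an element has four members and is not a chain of rank-two type, it is $G$.

Suppose $B$ is dual to itself. Then $\lambda\mapsto(\sigma\lambda)'$ identifies $B$, with its order and decomposition numbers, with
$$B^\vee=\{\lambda\vdash r:\lambda_1\le n,\ \lambda\text{ has core }(1)\}.$$
The elements of $B^\vee$ whose first $j$ rows have length $n$, and which have at most $j+l$ rows, form a coideal. By §2.1 we may delete those $j$ rows, and may also complement in the remaining $l\times n$ rectangle.

Write $r=kn+u$ with $0\le u<n$. The partition $(n^k,u)$ lies in $B^\vee$ unless $n$ is even and $k$ is odd.

**(a) Suppose $(n^k,u)\in B^\vee$, and either $u\ge4$, or $k\ge2$ and $n-u\ge4$.** Use the four rows $(n,u,0,0)$ in the first case, and the complement of $(n,n,u,0)$ in the second. We obtain a coideal containing $(n,N)$ with $4\le N\le n$. By (E3), $G$ is (6.1) with a row $n$ prefixed.

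* If $N$ is even, then $n$ is odd and $\theta_1=(n,N-2,2)$. It lies above $(n,N-3,3)$ if $N\ge6$, and above $(n-2,3,3)$ if $N=4$. These have three rows, so are not $\preceq\theta_2$. This contradicts Claim 1.
* If $N$ and $n$ are odd, then $(n-1,N-1,1,1)$ is below $\theta_1$ but is not dominated by $\theta_2$. This also contradicts Claim 1.
* If $N$ is odd and $n$ is even, then $(n-1,N-2,2,1)\prec\theta_2$. The other partitions in the coideal that dominate it are exactly those of $G$. This contradicts Claim 2.

**(b) Suppose $n$ is even, $k$ is odd and $3\le u\le n-3$.** Delete $k-1$ rows. Exactly two elements lie above $(n-1,u,1)$, namely $(n,u-1,1)$ and $(n-1,u+1)$, and they are incomparable. So $\theta_1=(n-1,u,1)$. It covers both $(n-2,u+1,1)$ and $(n-1,u-1,2)$, contradicting Claim 1.

**(c) Suppose $n\ge5$ is odd and $r=n+2$; or $n\ge6$ is even, $k$ is odd and $u\in\{1,n-1\}$.** Delete $k-1$ rows, keep three rows, and complement if $u=n-1$. We obtain all partitions of an odd $N\ge7$ with core $(1)$ and at most three rows, except $(N)$.

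If $N\ge9$, the elements above $(N-4,3,1)$ are
$$(N-2,2),\quad(N-2,1,1),\quad(N-3,2,1),\quad(N-4,4).$$
They do not form a chain, so they must include $\theta_2$. But none has three elements above it.

If $N=7$, the chain coideal $52\succ511\succ421\succ331$ has $J_{02}=v(3)$ and $J_{03}=0$. This contradicts (2.3) and (E2).

**(d) The remaining cases have $n\le6$.** They are listed below. Where two values of $u$ appear for $n=3,4$, the second reduces to the first by complementation.

| Case | Configuration after deleting rows | Contradicts |
|---|---|---|
| $n=3$, $u=0$ | $3111$ and $222$ have only $33$ above them | (E1) |
| $n=3$, $u=1,2$ | $31\succ22\succ211\succ1111$, with $J_{02}=v(2)$, $J_{03}=1-v(2)$ | (E2) |
| $n=4$, $k$ even, $u=1,3$ | $42111$ and $333$ have only $441$ above them | (E1) |
| $n=4$, $k$ odd, $u=3,1$ | $421\succ331\succ322\succ3211$, with $J_{02}=v(2)$, $J_{03}=v(3)$ | (E2) |
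| $n=5,6$, $k\ge2$, $u,n-u\in\{2,3\}$, $(n^k,u)\in B^\vee$ | $(n,n,1^u)$ and $(n^{3-n+u},(n-1)^{n-u})$ have only $(n,n,u)$ above them | (E1) |

∎

## 7. Weight two

Now number the components by **increasing** charge, and let $s$ be the number of short runners. A weight-two block with $m\ge2$ has $\binom{m+1}2+m-s$ elements. This number determines $(m,s)$, so dual blocks of weight two have the same $m$ and $s$.

In type III, $[m]$ and $[mm]$ lie above $[m-1,m]$, which lies above everything else. A dual block therefore has exactly one element with $\ell=2$. If it has two minimal elements, it has none with $\ell=1$.

### 7.1. Combinatorial restrictions

**Lemma 7.1.** *Let $B,B^*$ be dual weight-two blocks of $S_q(n,r)$, with $n\ge3$ and $m\geq 2$. Let $g_k$ be the charges of $B$.*

*(a) If $s=1$ and $m\in\{2,e\}$, then $B^*$ has type III. Moreover $(e,r)\ne(2,5)$.*

*(b) If $2\le s<m$ and $g_{s+1}<g_1+1$, then $s=2$ and $B^*$ has type III.*

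*(c) If $s\ge3$, then $s=m$.*

*Proof.* (a) Suppose $B^*$ has type I or II. If $g_2<g_1+1$, then $\nu_0=[22]$, and Case 2 of §4 gives a contradiction. That case used only (D1)–(D3).

Let $g_2>g_1+1$. Then $[1]\prec[12]\prec[22]$ is an ideal with $J_{20}=v(2)$, so $\nu_2=[22]$. If $m=e\ge3$, then $\ell([13])=2$, and by (D5) the chain ideal $[1],[12],\dots,[1m]$ lies in $\sigma C'$. All $e$ charges of $B^*$ then differ by less than 1, so its core is empty. Hence $B=B^*$, contradicting $g_2>g_1+1$.

If $m=2$, then $B^*$ is a chain, and so is $B$, with top $[2]$. We have $J_{31}=1$ and $J_{30}=-J_{20}$, so $t_{31}\neq0$ and $t_{30}\ne0$ by (2.2). This contradicts (D3).

Finally let $(e,r)=(2,5)$. Then $B=B^*$ and $g_2>g_1+1$. The block has a least element, hence a greatest, so it is again this chain. But $t_{30}\ne0$, whereas $d_{03}=0$ by (6.1).

(b) Both $[12]$ and $[s+1,s+1]$ are minimal, so $B^*$ has type III. If $s\ge3$, then also $\ell([13])=1$, which is impossible.

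(c) Suppose $s<m$. By (b), both blocks satisfy $g_{s+1}>g_1+1$. The elements with a box in component 1 form a chain ideal with $m\ge4$ elements. Also $\ell([23])=2$. So $B^*$ has type I, and this chain lies in $\sigma C'$ because $|C|=3$. All charges of $B^*$ then differ by less than 1, a contradiction. ∎

### 7.2. An invariant from Schur elements

Let $p\ne2$. Richards [Ric] proved that $d_{\lambda\mu}\le1$ in weight two when $\mu$ is restricted. For such $\mu$, (2.2) therefore determines recursively the set $\Sigma=\{\lambda:d_{\lambda\mu}=1\}$. We describe $E=\operatorname{End}P(\mu)$ using self-duality of symmetric orders, a method applied to defect-two blocks by Eisele [Ei].

Put $u_\lambda=2\epsilon_\lambda$ for $\lambda=[ij]$ with $i\ne j$, and $u_\lambda=\epsilon_\lambda$ for $\lambda=[i]$ or $[ii]$. Let $\tilde P$ be the lift of $P=P(\mu)$ to $\mathcal O$. Its endomorphism ring $\tilde E$ embeds in $\mathcal O^\Sigma$ by its action on the Weyl factors.

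**Lemma 7.2.** $\tilde E=\mathcal O\cdot1+\{\pi x:\ x\in\mathcal O^\Sigma,\ \sum_\lambda u_\lambda x_\lambda\equiv0\pmod\pi\}$.

*Proof.* As a corner of the Hecke algebra, $\tilde E$ is self-dual for the form $\phi\mapsto\sum\phi_\lambda/c_\lambda(\hat q)$, where the $c_\lambda$ are the Schur elements. The hook formula gives
$$\frac1{c_\lambda(x)}=(1-x)^rs_\lambda(1,x,x^2,\dots)=(1-x)^r\sum_{\rho\vdash r}\frac{\chi^\lambda(\rho)}{z_\rho\prod_k(1-x^{\rho_k})}.$$
At a complex primitive $e$th root of unity, only the terms $\rho=(e,e)\cup\bar\rho$ contribute a double pole. For these, the Murnaghan–Nakayama rule gives $\chi^\lambda(\rho)=\pm u_\lambda\chi^{\rm core}(\bar\rho)$, with sign independent of $\lambda$.

So the residue of $u_\lambda c_\lambda/\Phi_e^2\in\mathbb Z[x^{\pm1}]$ modulo the cyclotomic polynomial $\Phi_e$ is independent of $\lambda$. Since $p\ne2$, each $c_\lambda(\hat q)$ has valuation 2. Up to a common unit, we obtain $\pi^2/c_\lambda(\hat q)\equiv u_\lambda\pmod\pi$.

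The ring $\tilde E$ is local, so it lies in $\mathcal O1+\pi\mathcal O^\Sigma$. Being self-dual, it contains the dual of this lattice, which is the second summand in the statement. Integrality of the form gives the reverse inclusion. ∎

Sending $\pi x$ to $x$ modulo $\pi$ gives a surjection
$$\operatorname{rad}E\longrightarrow U=\Big\{x\in K^\Sigma:\sum u_\lambda x_\lambda=0\Big\}\Big/K\cdot1$$
with one-dimensional kernel.

A *splitting* is a decomposition $\Sigma=\Theta\sqcup\Gamma$ into a nonempty ideal and a nonempty coideal. It determines a canonical submodule $P_\Gamma\subset P$ with Weyl factors $\Gamma$. Put
$$E_\Gamma=\operatorname{Hom}(P,P_\Gamma),\qquad E_\Theta=\operatorname{Hom}(P/P_\Gamma,P).$$
Since $P$ is projective and tilting, these are the reductions of the sublattices of $\tilde E$ supported on $\Gamma$ and on $\Theta$. Both contain the kernel above, and they equal it when the support is a singleton. Their images $U_\Gamma,U_\Theta\subseteq U$ consist of the classes with the indicated supports.

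Call the splitting *null* if $U_\Gamma\cap U_\Theta\ne0$. This happens exactly when $\sum_{\lambda\in\Theta}u_\lambda=0$ in $K$.

If $\mathbb D$ takes $P$ to another such projective, it exchanges the canonical submodules and quotients. It therefore induces an isomorphism of the spaces $U$, taking $U_\Gamma,U_\Theta$ to $U_{\sigma\Gamma},U_{\sigma\Theta}$. In particular, **$\sigma$ preserves null splittings**.

For $n=4$ and $(m,s)=(3,2)$, we describe a block by the sizes of its nonempty runners from left to right on the abacus: $211$, $121$ or $112$.

**Proposition 7.3.** *In weight two, no two blocks of shape $121$ are dual. If two regular blocks with $n\ge3$ are dual, then $n=p=3$.*

*Proof.* These blocks have type I or II. Each three-element chain ideal in them has $J_{10}=J_{21}=1$ and $J_{20}=-1$, so $t_{20}=0$. Lemma 3.2(a) therefore excludes $p=2$. Assume $p\neq2$. The projectives used below all have restricted highest weights.

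A block of shape $121$ is the chain
$$[12]\prec[1]\prec[13]\prec[33]\prec[23]\prec[2]\prec[3],$$
with alternating signs. By (2.2), $P([12])$ has Weyl factors $[12],[1],[33],[2],[3]$, so it is $T([3])$. Up to sign, $u=(2,-1,-1,-1,1)$. The splitting after the third factor is null, and the splitting after the second is not. A duality would interchange them, which is impossible.

In a regular block we may take $\epsilon_{[ij]}=(-1)^{i+j}$ and $\epsilon_{[i]}=(-1)^{i+n+1}$. Then (2.2) gives the following; for every other element, the contributions in (2.2) cancel in pairs.

| Module | Weyl factors | $u$ |
|---|---|---|
| $P([n-2,n])=T([n-1])$ | $[n-2,n],\ [n-1,n],\ [n-2],\ [n-1]$ | $(2,-2,-1,1)$ |
| $P([13])$, $n\ge4$ | $[13],\ [23],\ [14],\ [24]$ | $(2,-2,-2,2)$ |

In both rows the middle two factors are incomparable. The first module has one null splitting and the second has two. A duality takes the first to the second, since $\sigma[n-1]=[13]$. So $n=3$.

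For $n=3$, rename $[12],[13],[23],[1],[2],[3]$ as $1,2,3,3',4,5$, so that
$$1\prec2\prec\{3,3'\}\prec4\prec5.$$
The module $P(2)=T(4)$ has factors $2,3,3',4$. The module $P(1)=T(5)$ has factors $1,2,4,5$, with $u=(-2,2,1,-1)$. A duality preserves both modules.

For $P(2)$, the space $U$ has basis $y=(1,1,0,0)$, $z=(1,0,0,-2)$, and
$$U_{\{2,3\}}=U_{\{3',4\}}=Ky,\qquad U_{\{3,4\}}=K(z-y),\qquad U_{\{2,3'\}}=K(z-2y).\tag{7.1}$$

The endomorphisms factoring through $P(1)$ are supported on $\{2,4\}$, so their images in $U$ lie in $Kz$. We claim they span $Kz$. If not, let $N$ be the trace of $\tilde P(1)$ in the Weyl lattice $\tilde\Delta(2)$. Then $\tilde\Delta(2)+\pi^{-2}N$ has the same highest weight space as $\tilde\Delta(2)$, so it lies in the dual Weyl lattice. Hence $L(1)$ occurs at least twice in the Jantzen sum of $\Delta(2)$. This contradicts $J_{21}=1$.

A duality thus preserves the line $Kz$. It preserves the null splitting, so it exchanges $3$ and $3'$. It therefore preserves $Ky$ and exchanges the last two lines in (7.1). After scaling, it sends $z\mapsto z$ and $y\mapsto cy$, with $c=2$ and $2c=1$. Hence $p=3$. ∎

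### 7.3. The exceptional self-duality

**Proposition 7.4.** *If $n=p=3$, a regular block of weight two is Ringel self-dual.*

*Proof.* Keep the notation above. Put $Q=P(1)\oplus P(2)$ and $H=\operatorname{End}Q$, so $\dim H=12$. We use a double centraliser argument.

Choose $a:\tilde P(1)\to\tilde P(2)$ and $b:\tilde P(2)\to\tilde P(1)$ such that $ab$ has image $z$ in $U$. By Lemma 7.2 there are endomorphisms $x$ of $\tilde P(1)$ and $y$ of $\tilde P(2)$, each with values $(\pi,\pi,0,0)$. Then
$$ya=ax,\qquad by=xb,\qquad x^2=\pi x,\qquad y^2=\pi y.$$
Since $1=-2$ in $K$, the values of $ab/\pi$ at 2 and 4 are congruent modulo $\pi$. So, on $\{2,4\}$, $ab/\pi$ agrees with an element of $\mathcal O+\mathcal Oy$. It follows that in $H$,
$$x^2=y^2=aba=bab=0,\qquad ya=ax,\qquad by=xb.$$

By Lemma 7.2, the elements $1_1,x,ba,bax$ and $1_2,y,ab,aby$ are bases of the two endomorphism rings. With $a,ax,b,xb$ they form a basis of $H$. These relations therefore present $H$, and there is an automorphism $\vartheta$ sending $a$ to $-a$ and fixing the other generators.

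By (2.2), the modules $P(3),P(3'),P(4)$ have Weyl factors $\{3,4\},\{3',4\},\{4,5\}$. The modules $T(3'),T(3),T(2)$ have Weyl factors $\{2,3'\},\{2,3\},\{1,2\}$. Each is the unique nonsplit extension of its two factors. As $P(1)$ and $P(2)$ have simple tops and socles, their splittings give exact sequences
$$0\to P(3)\to P(2)\to T(3')\to0,\qquad 0\to P(3')\to P(2)\to T(3)\to0,$$
$$0\to P(4)\to P(1)\to T(2)\to0.$$

Together with $T(1)=L(1)$, these show that all tilting modules are generated by $Q$. By duality they are also cogenerated by $Q$, and hence so are all $\Delta$-filtered modules. Every indecomposable projective, including $P(5)=\Delta(5)$, embeds in $Q$ with $\Delta$-filtered cokernel. It therefore has a two-step injective copresentation by summands of copies of $Q$. Consequently $F=\operatorname{Hom}(Q,-)$ is fully faithful on projectives.

The functor $F$ is also fully faithful on tilting modules. Indeed, if $T'\subseteq Q^k$, a map $FT\to FT'$ comes from a unique map $T\to Q^k$. Its image lies in $T'$ because $T$ is generated by $Q$.

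For $c\in K$, let $M_c=(y+c\,ab)H$. This right ideal has dimension 3, and multiplication by $y-c\,ab$ gives $1_2H/M_c\cong M_{-c}$. Similarly $1_1H/xH\cong xH$. From (7.1), its analogue for $P(1)$, and dimensions, we obtain
$$FP(3)=M_{-1},\qquad FP(3')=M_0,\qquad FP(4)=xH.$$
The exact sequences then give
$$FT(3')\cong M_1,\qquad FT(3)\cong M_0,\qquad FT(2)\cong xH.$$
Both $FP(5)$ and $FT(1)$ are the simple module at vertex 1. Also $P(1)=T(5)$ and $P(2)=T(4)$.

Twisting by $\vartheta$ exchanges $M_1$ and $M_{-1}$ and fixes all the other modules listed. So it takes $\bigoplus FP(\lambda)$ to $\bigoplus FT(\lambda)$. Hence $\operatorname{End}\bigoplus P(\lambda)\cong\operatorname{End}\bigoplus T(\lambda)$. ∎

## 8. Proofs of the theorems

Blocks of weight zero are simple. A block of weight one is a chain $1\prec\dots\prec m$, and (2.2) shows that both its decomposition and tilting matrices are bidiagonal. Thus $P(k)=T(k+1)$ for $k<m$, with heart $L(k-1)\oplus L(k+1)$, where $L(0)=0$. This determines the basic algebra. Its quiver is a doubled line; straight paths of length two vanish, the two loops at each interior vertex agree, and the loop at $m$ vanishes. The Ringel dual has the same two matrices and a duality, so it has the same basic algebra.

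**Proof of Theorem B.** Weight at most one has just been treated. Weight two is Propositions 7.3 and 7.4. A regular block of weight at least three has type I and satisfies the hypotheses of Proposition 4.1, so it is not dual to itself. ∎

**Proof of Theorem A.** Case (1) is Donkin's theorem. In case (2) all blocks have weight at most one. In case (3), the core of a weight-two block has size at most $e-3$, so its three beads lie on different runners. Proposition 7.4 applies.

Conversely, suppose $S_q(n,r)$ is Ringel self-dual, with $r>n$ and $r\ge2e$. By Propositions 5.1 and 6.1, $r=2e+\tau$ with $0\le\tau<e$.

Each weight-two block chosen below has more than $\min(n,e)$ elements. Its dual therefore has weight two and the same $(m,s)$. Recall that only core $(e-1)$ can have type III.

*Suppose $n\ge2e-1$.* The block with core $(1^\tau)$ has $m=e$ and $s=1$. By Lemma 7.1(a), its dual has core $(e-1)$. That block also has $m=e$ and $s=1$, so its own dual has core $(e-1)$. Since $B\mapsto B^*$ is a permutation, $(1^\tau)=(e-1)$. Thus $(e,r)=(2,5)$, which Lemma 7.1(a) excludes.

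*Suppose $4\le n\le2e-2$.* The core $(\tau)$ has beads $0,\dots,n-2$ and $n-1+\tau$, so its block has $s\ge2$. Lemma 7.1(c) and Proposition 7.3 exclude $s\ge3$. We have $s=2$ only in the following cases.

* $n=2e-2\ge6$ and $\tau\le2$, or $n=4$ and $\tau=e-3$. Runner 0 has size 2, so Lemma 7.1(b) requires a block of type III. But $\tau\ne e-1$.
* $n=4$ and $\tau=e-2$, or $n=4$, $e\ge4$ and $\tau=e-1$. The core $(e-2)$, respectively $(e-2,1)$, has shape $121$. Its dual also has that shape, because blocks of shapes $211$ and $112$ are not chains. This contradicts Proposition 7.3.
* $n=4$, $e=3$ and $\tau=2$. The block with core $(2)$ is the only one with seven elements, so it is dual to itself. It has type III, yet both $[2]$ and $[13]$ have $\ell=2$. This is impossible.

*Suppose $n=3$ and $e\ge3$.* If $\tau=e-2$, the block with core $(\tau)$ has $(m,s)=(2,1)$, and no weight-two block has type III. If $\tau=e-1$, both cores $(e-1)$ and $(e-2,1)$ have $(m,s)=(2,1)$, and at most one has a dual of type III. Both cases contradict Lemma 7.1(a).

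So $\tau\le e-3$. The block with core $(\tau)$ is then regular, and Proposition 7.3 gives $p=3$. This is case (3). ∎
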